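\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

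\title{Mean index and spectral gaps of quasi-periodic\\ matrix Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the mean index of non-periodic linear Hamiltonian systems to decide when a quasi-periodic Schr\"odinger operator on the line, with $m\ge 2$ frequencies and a generic continuous $d\times d$ matrix potential, has Cantor spectrum. For every rationally independent frequency vector, this happens if and only if $d\le 2$ or $m\le 4$. In all other cases there is an open set of potentials whose spectra contain a common interval. The gaps allowed by gap labelling are generically all open if and only if $d\le2$, or $m\le 3$, or $(m,d)=(4,3)$. The same conditions govern the approximation of quasi-periodic linear Hamiltonian systems by systems with an exponential dichotomy.
\end{abstract}

\section{Introduction}

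Our subject is the family of quasi-periodic linear Hamiltonian systems
\begin{equation}\label{eq:system}
\dot z=JB(\theta+t\omega)z,\qquad z\in\R^{2d},\quad \theta\in\T^m=\R^m/\Z^m .
\end{equation}
Here $J=\begin{bmatrix}0&-I\\ I&0\end{bmatrix}$, and $B$ belongs to the Banach space $\cB=C^0(\T^m,\Sym(2d,\R))$. The frequency vector $\omega$ is fixed once and for all, subject only to
\begin{itemize}
\item[{\bf(A)}] $m\ge2$, and $\omega_1,\dots,\omega_m$ are linearly independent over $\Q$.
\end{itemize}
We write $\gamma_B^t(\theta)\in\Sp(2d)$ for the fundamental solution of \eqref{eq:system}, and we refer to $B$ itself as a system.

For periodic coefficients the mean index is a classical tool \cite{Eke90,Lon02}. Hu and Wu \cite{HW20} developed it for non-periodic coefficients. Their idea is that the Maslov-type index $i_1$ is additive up to an error which depends only on the dimension. Its growth rate can therefore be computed piece by piece, with an accuracy that is uniform in the coefficients. They deduce that for \eqref{eq:system} the mean index
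\[
\mI(B)=\lim_{l\to+\infty}\frac{i_1(\gamma_B^t(\theta),\,t\in[0,l])}{l}
\]
exists, does not depend on $\theta$, and is continuous in $B$. Up to normalization it is the rotation number of \cite{JM82,Joh87}.

\begin{defn}
The system $B$ is \emph{hyperbolic}, or has an \emph{exponential dichotomy}, if there is a continuous invariant splitting $\R^{2d}=E^u_\theta\oplus E^s_\theta$ over $\T^m$ such that $E^u$ is expanded and $E^s$ is contracted at a uniform exponential rate.
\end{defn}

The mean index of a hyperbolic system belongs to the frequency module
\[
\cM=\{\ip{k}{\omega}\mid k\in\Z^m\},
\]
which is dense in $\R$. This is the gap labelling theorem; see \cite{JM82,JONNF16} and Lemma \ref{lem:label}. We ask whether it is the only restriction on hyperbolicity that survives small perturbations. The answer depends on the following two conditions, of which the second implies the first:
\begin{itemize}
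\item[{\bf(C)}] $d\le2$ or $m\le4$;
\item[{\bf(D)}] $d\le 2$, or $m\le 3$, or $(m,d)=(4,3)$.
\end{itemize}

\begin{thm}\label{thm:ham}
\textup{(i)} The hyperbolic systems are dense in $\cB$ if and only if \textup{(C)} holds.

\textup{(ii)} Condition \textup{(D)} holds if and only if every $B\in\cB$ with $\mI(B)\in\cM$ is a limit of hyperbolic systems with the same mean index.
\end{thm}

In discrete time, part (i) reads as follows.

\begin{cor}\label{cor:cocycle}
Fix a minimal translation of $\T^n$, $n\ge1$. Uniform hyperbolicity is dense among the continuous cocycles $\T^n\to\Sp(2d)$ homotopic to a constant if and only if $d\le2$ or $n\le3$.
\end{cor}

Our main application concerns the operators
\[
H_{V,\theta}=-\frac{d^2}{dt^2}+V(\theta+t\omega)\quad\text{on } L^2(\R,\C^d),\qquad V\in\cV=C^0(\T^m,\Sym(d,\R)).
\]
The spectrum $\Sigma(V)$ does not depend on $\theta$. In the variable $z=(\dot u,u)$ the equation $H_{V,\theta}u=\lambda u$ becomes the system $B_{V,\lambda}=\mathrm{diag}(I,\lambda I-V)$. We put $\mI(V,\lambda)=\mI(B_{V,\lambda})$. On each gap of $\Sigma(V)$ this function is equal to a positive element of $\cM$, the \emph{label} of the gap. A property is called \emph{generic} if it holds on a dense $G_\delta$ subset of $\cV$.

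\begin{thm}\label{thm:cantor}
If \textup{(C)} holds, then for generic $V$ the spectrum $\Sigma(V)$ is a Cantor set, that is, it is nowhere dense and has no isolated points. If \textup{(C)} fails, there is a non-empty open set of potentials whose spectra contain a common interval.
\end{thm}

\begin{thm}\label{thm:dry}
If \textup{(D)} holds, then for generic $V$ every positive element of $\cM$ is the label of an open gap. If \textup{(D)} fails, there are a positive $\ell\in\cM$ and a non-empty open set of potentials none of which has a gap with label $\ell$.
\end{thm}

Thus for $m=4$ and $d\ge4$ the spectrum is generically a Cantor set, although some gaps cannot be opened. The open sets in both theorems contain trigonometric polynomials, so the negative statements persist in the smooth and analytic categories. The positive statements concern the $C^0$ topology only.

For $d=1$, Johnson and Moser \cite{JM82} proved gap labelling, and Fabbri, Johnson and Pavani \cite{FJP02} obtained Cantor spectrum for generic pairs $(\omega,V)$. For fixed base dynamics, Avila, Bochi and Damanik \cite{ABD09,ABD12} solved both problems for $\mathrm{SL}(2,\R)$ cocycles and discrete operators. The case $d=1$ of our theorems is essentially theirs, and there the number of frequencies plays no role. Discrete scalar operators with large analytic multi-frequency potentials can have an interval as their spectrum \cite{GSV19}, but by \cite{ABD09} a $C^0$-small perturbation destroys it.

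For $d\ge2$, gap labelling and the relation between the rotation number and dichotomies are known \cite{JN94,JONNF16}. Li, Xu and Zhou \cite{LXZ26} open gaps of certain analytic one-frequency scalar operators by means of higher-dimensional symplectic cocycles with two-dimensional center. Bochi \cite{Boc15} showed that, for general linear cocycles of dimension at least three over a minimal diffeomorphism, approximability by cocycles with a dominated splitting is a question of homotopy. We know of no earlier answer to the questions above for any $d\ge2$.

The proof uses the idea of \cite{HW20} to compute the mean index of a slowly modulated system (Lemma \ref{lem:slow}). We apply this formula twice. First, it makes the theorem of Bochi and Viana \cite{BV05} available inside a level set of $\mI$, which reduces the problem to a center bundle with subexponential growth. Second, it lets us correct the winding of a Lagrangian subbundle of the center exactly, and then make this subbundle invariant. What remains is to decide which Lagrangian subbundles the center has, and this is where (C) and (D) come from. The general plan of passing through isometric cocycles, and of realizing perturbations of cocycles by potentials, is taken from \cite{ABD09,ABD12}. We also use a construction of Bochi and Navas \cite{BN15}, and Bochi's idea \cite{Boc15} of producing almost invariant sections from homotopies of bounded width.

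Section 2 is about level sets of the mean index. Section 3 constructs hyperbolic systems with prescribed mean index. Section 4 treats Schr\"odinger operators and ends with the examples. The facts we need about the index and about homotopies are collected in Section 5.

\section{The level sets of the mean index}

We use the mean index $\hat i$ of a symplectic path, the map $\Delta=\det^2$ on Lagrangian planes, the constant $D$ and the properties (M1)--(M4) from Section 5. Put
\[
h_B(t,\theta)=\hat i\big(\gamma_B^s(\theta),\,s\in[0,t]\big).
\]
The first lemma is the form of the results of \cite{HW20} that we need. We include the short proof.

\begin{lem}\label{lem:HW}
As $t\to+\infty$, $h_B(t,\theta)/t\to\mI(B)$ uniformly in $\theta$. The function $\mI$ is continuous on $\cB$, and $B\le B'$ implies $\mI(B)\le\mI(B')$.
\end{lem}
\begin{proof}
Fix $T>0$. Cut $[0,t]$ at the points $s,s+T,s+2T,\dots$, apply (M1), and average over $s\in[0,T]$. This gives
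\[
\Big|h_B(t,\theta)-\frac1T\int_0^t h_B(T,\theta+s\omega)\,ds\Big|\le \frac{Dt}{T}+O(1),
\]
where $O(1)$ is bounded independently of $t$ and $\theta$. Let $c_T(B)=\frac1T\int_{\T^m}h_B(T,\theta)\,d\theta$. The linear flow is uniquely ergodic, so
\[
\limsup_{t\to+\infty}\ \sup_\theta\big|h_B(t,\theta)/t-c_T(B)\big|\le D/T .
\]
Since $T$ is arbitrary, $h_B/t$ converges uniformly to a constant, which is $\mI(B)$ by (M1). Moreover $|\mI-c_T|\le D/T$ on $\cB$. Each $c_T$ is continuous, hence so is $\mI$. Monotonicity follows from (M4).
\end{proof}

Subbundles are always assumed to be continuous. A Lagrangian subbundle $\cL$ of $\T^m\times\R^{2d}$ has a Maslov class $\mu(\cL)\in\Z^m$, defined by the requirement that $\theta\mapsto\Delta(\cL_\theta)$ be homotopic to $e^{2\pi i\ip{\mu(\cL)}{\theta}}$. Its reduction modulo $2$ is $w_1(\cL)$.

\begin{lem}\label{lem:label}
If $\cL$ is invariant under $B$, then $\mI(B)=\ip{\mu(\cL)}{\omega}$. In particular, on the open set of hyperbolic systems $\mI$ is locally constant and takes values in $\cM$.
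\end{lem}
\begin{proof}
The argument of $\Delta(\cL_{\theta+s\omega})$ changes by $2\pi t\ip{\mu(\cL)}{\omega}+O(1)$ over $[0,t]$, so (M3) gives the formula. The unstable bundle of a hyperbolic system is Lagrangian and depends continuously on the system.
\end{proof}

Since $\cM$ is dense, there are primitive vectors $k\in\Z^m$ with $\ip{k}{\omega}$ positive and arbitrarily small. For such a $k$ we write
\[
N=\frac1{\ip k\omega},\qquad K=\{\theta\in\T^m\mid \ip k\theta=0 \text{ in }\R/\Z\}.
\]
The $(m-1)$-torus $K$ is a global cross-section of the flow with return time $N$. The phrase $N\to\infty$ refers to a sequence of such vectors.

\begin{lem}\label{lem:slow}
Let $B,\Gamma\in\cB$ with $\Gamma\ge0$, let $f:\R/\Z\to\R$ be continuous, and put $B_k(\theta)=B(\theta)+f(\ip k\theta)\Gamma(\theta)$. As $N\to\infty$, both $\mI(B_k)$ and $h_{B_k}(N,x)/N$ converge to
\[
\int_0^1\mI\big(B+f(y)\Gamma\big)\,dy ,
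\]
the latter uniformly in $x\in K$.
\end{lem}
\begin{proof}
For $x\in K$ we have $f(\ip k{x+t\omega})=f(t/N)$. Let $f_j$ be the maximum of $f$ on $[j/n,(j+1)/n]$. By (M1) and (M4),
\[
h_{B_k}(N,x)\le\sum_{j=0}^{n-1}h_{B+f_j\Gamma}\Big(\frac Nn,\,x+\frac{jN}n\omega\Big)+nD .
\]
After division by $N$, the right side converges uniformly to $\frac1n\sum_j\mI(B+f_j\Gamma)$ by Lemma \ref{lem:HW}. The minima of $f$ give a lower bound of the same form. As $n\to\infty$ both Riemann sums tend to the integral. Finally, by (M1), $\mI(B_k)$ lies between the minimum and the maximum of $h_{B_k}(N,\cdot)/N$ on $K$, up to an error $D/N$.
\end{proof}

We also need one fixed cross-section. We may assume $\omega_1>0$. Let $\tau=1/\omega_1$ and $X=\{\theta_1=0\}$. The return map $\sigma x=x+\tau\omega$ is a minimal translation of $X$, and
\[
A_B:X\to\Sp(2d),\qquad A_B(x)=\gamma_B^\tau(x),
\]
is a cocycle over $\sigma$. Hyperbolicity of $B$ depends only on $A_B$. Fix a smooth function $\beta:[0,\tau]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $\tau$.

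\begin{lem}\label{lem:open}
For $B\in\cB$ and continuous $Y:X\to\mathfrak{sp}(2d)$ there is $B'\in\cB$ with
\[
\gamma^t_{B'}(x)=\gamma_B^t(x)\exp(\beta(t)Y(x)),\qquad x\in X,\ 0\le t\le\tau .
\]
We have $\|B'-B\|\le c\|Y\|$, where $c$ depends only on a bound for $\|B\|$. In particular the continuous map $B\mapsto A_B$ is open.
\end{lem}
\begin{proof}
At the point $x+t\omega$ put $JB'=JB+\dot\beta(t)\gamma_B^t(x)Y(x)\gamma_B^t(x)^{-1}$.
\end{proof}

We quote two theorems.

\begin{thm}[{\cite{JN94}, \cite[Chapter 3]{JONNF16}}]\label{thm:JN}
Let $B_\lambda=B+\lambda I$ with $B\in\cB$, or $B_\lambda=B_{V,\lambda}$ with $V\in\cV$. Then $B_{\lambda_0}$ is hyperbolic if and only if $\mI(B_\lambda)$ is constant for $\lambda$ near $\lambda_0$. In the second case this is also equivalent to $\lambda_0\notin\Sigma(V)$.
\end{thm}

\begin{thm}[{\cite[Theorem 5]{BV05}, for the group $\Sp(2d)$}]\label{thm:BV}
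Suppose that the Lyapunov exponents of cocycles over $\sigma$, regarded as functions on $C^0(X,\Sp(2d))$, are all continuous at $A$. Then the Oseledets splitting of $A$ is trivial or dominated along almost every orbit.
\end{thm}

A dominated splitting extends to the closure of the orbit. So in Theorem \ref{thm:BV} the Oseledets splitting agrees almost everywhere with a continuous invariant splitting over $X$.

Let $\Lambda_j(B)\ge0$ be the sum of the $j$ largest Lyapunov exponents of \eqref{eq:system}. It is upper semicontinuous in $B$. By unique ergodicity \cite{Fur97},
\begin{equation}\label{eq:furman}
\Lambda_j(B)=\lim_{t\to+\infty}\frac1t\sup_\theta\log\|\wedge^j\gamma_B^t(\theta)\| .
\end{equation}
The corresponding formula holds on any invariant subbundle, in both directions of time.

\begin{defn}
A system is \emph{free} if it is not a limit of hyperbolic systems with the same mean index. A system $B$ is \emph{split} if there is a continuous invariant splitting $\R^{2d}=E^u\oplus E^c\oplus E^s$ over $\T^m$ such that $E^u$ is expanded and $E^s$ is contracted at a uniform exponential rate, and
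\[
\sup_{t\in\R,\ \theta\in\T^m} e^{-\eps|t|}\big\|\gamma_B^t(\theta)|_{E^c_\theta}\big\|<\infty\qquad\text{for every }\eps>0 .
\]
Some of the three bundles may be zero.
\end{defn}

The free systems form a relatively open subset of each level set of $\mI$. If $B$ is free, then
\begin{equation}\label{eq:strict}
\mI(B-sI)<\mI(B)<\mI(B+sI)\qquad\text{for all }s>0 .
\end{equation}
Indeed, if $\mI(B+sI)=\mI(B)$, then by monotonicity and Theorem \ref{thm:JN} all the systems $B+s'I$ with $0<s'<s$ are hyperbolic and have mean index $\mI(B)$. The other inequality is proved in the same way.

\begin{prop}\label{prop:split}
Every free system is a limit of systems which are free, split, and have the same mean index.
\end{prop}
\begin{proof}
Let $\ell$ be the mean index in question. The level set $Z=\mI^{-1}(\ell)$ is a complete metric space. So the common points of continuity of the semicontinuous functions $\Lambda_j|_Z$ are dense in $Z$. It is enough to show that such a point $B_0$ is split whenever it is free.

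We claim that each $\Lambda_j$ is continuous at $B_0$ as a function on the whole of $\cB$. Let $0<\eta<1$. Choose $\eps\in(0,1)$ such that
\[
\Lambda_j(B)>\Lambda_j(B_0)-\eta\qquad\text{if }B\in Z,\ \|B-B_0\|\le2\eps .
\]
Choose a continuous $f:\R/\Z\to[0,1]$, not identically zero and supported in $[0,\eta]$. By \eqref{eq:strict}, the inequalities
\[
\int_0^1\mI(B-\eps f(y)I)\,dy<\ell<\int_0^1\mI(B+\eps f(y)I)\,dy
\]
hold for $B=B_0$. Hence they hold for all $B$ in some ball around $B_0$ of radius less than $\eps$. Fix $B$ in this ball. By Lemma \ref{lem:slow} and the intermediate value theorem, for large $N$ there is $s_k\in(-\eps,\eps)$ with
\[
B_k=B+s_kf(\ip k\theta)I\in Z .
\]
Along each orbit segment of length $N$ starting on $K$, the systems $B_k$ and $B$ agree after time $\eta N$. Using \eqref{eq:furman} for $B$, we get
\[
\Lambda_j(B_k)\le\frac1N\sup_{x\in K}\log\|\wedge^j\gamma_{B_k}^N(x)\|\le j(\|B_0\|+2)\eta+\Lambda_j(B)+o(1).
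\]
Therefore $\Lambda_j(B)\ge\Lambda_j(B_0)-\eta-j(\|B_0\|+2)\eta$. This proves lower semicontinuity at $B_0$, and the claim.

By Lemma \ref{lem:open}, Theorem \ref{thm:BV} applies to $A_{B_0}$. We extend the resulting splitting from $X$ to $\T^m$ by the flow. Each of its bundles has a single Lyapunov exponent, and by unique ergodicity all its vectors grow at this rate uniformly. Grouping the bundles by the sign of the exponent shows that $B_0$ is split.
\end{proof}

\section{Hyperbolic systems with prescribed mean index}

In this section $B$ is a split system with $E^c\neq0$, and $E^h=E^u\oplus E^s$. The flow preserves the symplectic form $\Omega(v,w)=\ip{Jv}{w}$. Comparing growth rates, we see that $E^u$ and $E^s$ are isotropic and $\Omega$-orthogonal to $E^c$. Thus $E^c$ and $E^h$ are symplectic bundles, and $E^u$ is Lagrangian in $E^h$. Let $2r$ be the rank of $E^c$.

An inner product $g$ on $E^c$ is \emph{compatible} if $g(v,w)=\Omega(v,J_gw)$ for a complex structure $J_g$. It makes $E^c$ a Hermitian bundle of rank $r$, whose isomorphism class does not depend on $g$. We call $C\in\cB$ a \emph{central modification} of $B$ if, at every point, $J(C-B)$ vanishes on $E^h$ and maps $E^c$ into itself. The flow of such a $C$ preserves the three bundles and agrees with that of $B$ on $E^h$.

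The next lemma is a continuous-time version of a result of Bochi and Navas \cite{BN15}.

\begin{lem}\label{lem:metric}
There are central modifications of $B$, arbitrarily close to $B$, whose flow preserves a continuous compatible inner product on $E^c$.
\end{lem}
\begin{proof}
We identify inner products with quadratic forms. Fix a continuous compatible inner product $g_0$. For $\eps>0$ and $v\in E^c_\theta$ put
\[
q_\theta(v)=\int_\R e^{-\eps|s|}|\gamma_B^s(\theta)v|^2ds,\qquad
q^*_\theta(v)=\max\{\Omega(v,w)^2\mid w\in E^c_\theta,\ q_\theta(w)\le1\}.
\]
Let $g$ be the geometric mean of $q$ and $q^*$. In a suitable symplectic basis $q=\sum a_j(x_j^2+y_j^2)$. Then $q^*=\sum a_j^{-1}(x_j^2+y_j^2)$ and $g=\sum(x_j^2+y_j^2)$, so $g$ is compatible.

The pull-back $(\gamma_B^t)^*q$ is given by the same integral with weight $e^{-\eps|s-t|}$. It is therefore $C^1$ in $t$, with derivative continuous in $\theta$, and it lies between $e^{-\eps|t|}q$ and $e^{\eps|t|}q$. The map $q\mapsto g$ is smooth and commutes with symplectic isomorphisms. The geometric mean is monotone and homogeneous \cite[Chapter 4]{Bha07}. Hence $g$ has the same properties, and $\dot g=\frac d{dt}\big|_{t=0}(\gamma_B^t)^*g$ satisfies $|\dot g(v)|\le\eps g(v)$.

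The form $\dot g_\theta$ is tangent at $g_\theta$ to the manifold of compatible inner products, which has dimension $r(r+1)$. The space of $g_0$-symmetric elements $S\in\mathfrak{sp}(E^c_\theta)$ has the same dimension. Sending $S$ to the form $2g(Sv,v)$ maps it linearly into this tangent space. By evaluating on eigenvectors of $S$ we find
\[
2\|S\|_{g_0}\le\max_{v\ne0}\frac{|2g(Sv,v)|}{g(v)} .
\]
So this linear map is bijective. We obtain a continuous $S$ with $2g(Sv,v)=-\dot g(v)$ and $\|S\|_{g_0}\le\eps/2$. Extend $S$ by zero on $E^h$ and put $JC=JB+S$. Along a solution $z$ of $C$ in $E^c$ we have $\frac d{dt}g(z)=\dot g(z)+2g(Sz,z)=0$. Since $g_0$ does not depend on $\eps$, $C\to B$ as $\eps\to0$.
\end{proof}

Let $L$ be a Lagrangian subbundle of $E^c$. Then $E^u\oplus L$ is Lagrangian in $\R^{2d}$, and we define the \emph{label} of $L$ by
\[
\ell(L)=\ip{\mu(E^u\oplus L)}{\omega}\in\cM .
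\]
Let $\Lag(E^c)$ be the bundle of Lagrangian planes in $E^c$. Given $L$ and a compatible $g$, every such plane over $\theta$ has the form $vL_\theta$ with $v$ unitary. We define $\delta:\Lag(E^c)\to S^1$ by $\delta(vL_\theta)=(\det_\C v)^2$.

\begin{lem}\label{lem:winding}
\textup{(a)} If $L'$ is another Lagrangian subbundle of $E^c$, then $\mu(E^u\oplus L')-\mu(E^u\oplus L)$ is the homotopy class of $\theta\mapsto\delta(L'_\theta)$.

\textup{(b)} For every central modification $C$, the change of $\arg\delta(\gamma_C^s(\theta)L_\theta)$ over $s\in[0,t]$ equals
\[
2\pi\big(h_C(t,\theta)-t\,\ell(L)\big)+O(1),
\]
where $O(1)$ is bounded independently of $C$, $t$ and $\theta$.
\end{lem}
\begin{proof}
Consider the map $\Lag(E^c)\to S^1$ which sends a plane $P$ over $\theta$ to
\[
\frac{\Delta(E^u_\theta\oplus P)}{\Delta(E^u_\theta\oplus L_\theta)\,\delta(P)} .
\]
It equals $1$ on the section $L$. It has degree zero on every loop in a fibre, because the degrees of $\Delta(E^u_\theta\oplus\cdot)$ and $\delta$ both equal the Maslov index of the loop. Hence it has a continuous argument, which is bounded by compactness. This gives (a). Together with (M3), applied to the plane $E^u_\theta\oplus L_\theta$, it gives (b).
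\end{proof}

Write $z=z^c+z^h$ according to $E^c\oplus E^h$. Define $\Gamma,\Gamma^h\in\cB$ by $\ip{\Gamma z}z=|z^c|^2$ and $\ip{\Gamma^hz}z=|z^h|^2$. Then $J\Gamma$ vanishes on $E^h$ and takes values in $E^c$, while $J\Gamma^h$ vanishes on $E^c$ and takes values in $E^h$. Fix a continuous function $f:\R/\Z\to[0,1]$, not identically zero and supported in $(0,1/2)$, and put
\[
M(C,s)=\int_0^1\mI\big(C+sf(y)\Gamma\big)\,dy .
\]

\begin{lem}\label{lem:strict}
If $B$ is free, then $M(B,-\eps)<\mI(B)<M(B,\eps)$ for every $\eps>0$.
\end{lem}
\begin{proof}
The systems $B+s\Gamma$ and $B+s(\Gamma+\Gamma^h)$ have the same flow on $E^c$. For small $|s|$ the second one still has an exponential dichotomy on $E^h$, with an unstable bundle $\tilde E^u$ close to $E^u$. The maps $P\mapsto\Delta(E^u\oplus P)$ and $P\mapsto\Delta(\tilde E^u\oplus P)$ are then uniformly close on $\Lag(E^c)$. By (M3) the two systems have the same mean index.

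Since $\Gamma+\Gamma^h\ge I/2$, \eqref{eq:strict} gives $\mI(B-s\Gamma)<\mI(B)<\mI(B+s\Gamma)$ for small $s>0$. By monotonicity this holds for all $s>0$, and we integrate.
\end{proof}

We come to the main construction.

\begin{prop}\label{prop:gap}
For every neighbourhood $\mathcal U$ of $B$ there is $\eps>0$ with the following property. If $L$ is a Lagrangian subbundle of $E^c$ and
\[
M(B,-\eps)<\ell(L)<M(B,\eps),
\]
then $\mathcal U$ contains a hyperbolic system with mean index $\ell(L)$.
\end{prop}
\begin{proof}
Choose $\eta>0$ such that $\mathcal U$ contains the ball of radius $3\eta$ around $B$. There is $T$ such that $\|\gamma_B^{\pm T}|_{E^c}\|<e^{\eta T}$ everywhere, and this inequality persists for nearby central modifications. So we can choose $\eps>0$ with $(2+\|\Gamma\|)\eps<\eta$ such that every central modification $C'$ with $\|C'-B\|\le(2+\|\Gamma\|)\eps$ satisfies
\begin{equation}\label{eq:growth}
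\sup_{t\in\R,\ \theta\in\T^m}e^{-\eta|t|}\|\gamma_{C'}^t(\theta)|_{E^c_\theta}\|<\infty .
\end{equation}
Let $L$ be as in the statement. By Lemma \ref{lem:metric} and the continuity of $\mI$, there is a central modification $C$ which preserves a compatible inner product $g$ and satisfies
\begin{equation}\label{eq:slack}
\|C-B\|<\eps,\qquad M(C,-\eps)<\ell(L)<M(C,\eps).
\end{equation}
We now fix $C$, $g$, $L$ and the corresponding map $\delta$, and work with a cross-section $K$ whose return time $N$ is large.

\medskip
Step 1. \emph{We correct the winding during the first half of the return time.}

Let $\gamma_s^t$ be the fundamental solution of the central modification $C+sf(\ip k\theta)\Gamma$. For $x\in K$ let $w(s,x)$ be the change of $\arg\delta(\gamma_s^t(x)L_x)$ over $t\in[0,N]$. By Lemmas \ref{lem:slow} and \ref{lem:winding},
\[
\frac{w(\pm\eps,x)}{2\pi N}\longrightarrow M(C,\pm\eps)-\ell(L)\qquad\text{uniformly in }x\in K .
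\]
So \eqref{eq:slack} gives $w(-\eps,x)<0<w(\eps,x)$ when $N$ is large. For $0\ne\xi\in L_x$, variation of constants yields
\[
\Omega\big(\gamma_s^N\xi,\ \partial_s\gamma_s^N\xi\big)=\int_0^Nf(t/N)\,|\gamma_s^t\xi|^2\,dt>0 .
\]
Thus $s\mapsto\gamma_s^N(x)L_x$ is a positive path of Lagrangian planes, and $w(s,x)$ is strictly increasing in $s$. Its unique zero $s(x)\in(-\eps,\eps)$ depends continuously on $x$. Define
\[
C_1(x+t\omega)=C(x+t\omega)+s(x)f(t/N)\Gamma(x+t\omega),\qquad x\in K,\ 0\le t\le N .
\]
This is continuous on $\T^m$, it is a central modification, and it equals $C$ for $N/2\le t\le N$.

\medskip
Step 2. \emph{We return to $L$ slowly during the second half.}

By homotopy lifting there are unitary automorphisms $v(t,x)$ of $E^c_{x+t\omega}$, continuous on $[0,N]\times K$, with
\[
v(0,x)=I,\qquad v(t,x)L_{x+t\omega}=\gamma_{C_1}^t(x)L_x .
\]
Write $\det_\C v(t,x)=e^{ia(t,x)}$, with $a$ continuous and $a(0,x)=0$. Then $2a(N,x)=w(s(x),x)=0$. So $e^{-ia/r}v$ is special unitary, equals $I$ at $t=0$, and equals $v$ at $t=N$. The pull-back of $E^c$ to $[0,N]\times K$ is isomorphic to the pull-back of its restriction to $\{N\}\times K$. It follows that $v(N,\cdot)$ is homotopic to the identity among the sections of $\SU(E^c|_K)$.

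Write $y=x+N\omega\in K$. Lemma \ref{lem:short} gives a continuous family $u_\rho(y)\in\SU(E^c_y)$, $\rho\in[0,1]$, with
\[
u_0(y)=I,\qquad u_1(y)=v(N,x)^{-1},\qquad\|u_\rho(y)-u_{\rho'}(y)\|_g\le b|\rho-\rho'|^{1/2}.
\]
The constant $b$ depends only on $r$ and $m$, and not on $N$. Define
\[
L'_{x+t\omega}=
\begin{cases}
\gamma_{C_1}^t(x)L_x, & 0\le t\le N/2,\\[2pt]
\gamma_C^{t-N}(y)\,u_{2t/N-1}(y)\,\gamma_{C_1}^N(x)L_x, & N/2\le t\le N .
\end{cases}
\]
The two formulas agree at $t=N/2$. They give $L_x$ at $t=0$ and $L_y$ at $t=N$. Hence $L'$ is a Lagrangian subbundle of $E^c$ over $\T^m$.

The flow of $C$ is unitary on $E^c$ and $\det_\C u_\rho=1$. Therefore $\delta(L'_{x+t\omega})=e^{2ia(t,x)}$ for all $t\in[0,N]$. As $a$ vanishes at both ends, $\delta(L')$ has a continuous argument on $\T^m$. By Lemma \ref{lem:winding}(a), $\ell(L')=\ell(L)$.

On the first half of the return time $L'$ is invariant under $C_1$. On a time interval of length at most $\tau$ inside the second half, invariance fails by $O(N^{-1/2})$, because of the estimate for $u_\rho$. Since $\|C_1\|$ is bounded independently of $N$, we conclude that
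\begin{equation}\label{eq:almost}
\mathrm{dist}\big(\gamma_{C_1}^t(\theta)L'_\theta,\ L'_{\theta+t\omega}\big)=O(N^{-1/2}),\qquad\theta\in\T^m,\ 0\le t\le\tau .
\end{equation}

\medskip
Step 3. \emph{We make the subbundle invariant.}

Let $x\in X$. By \eqref{eq:almost}, the Lagrangian plane $A_{C_1}(x)^{-1}L'_{\sigma x}$ is the graph of a linear map $Y(x):L'_x\to J_gL'_x$ of norm $O(N^{-1/2})$. Extend $Y(x)$ by zero on $J_gL'_x\oplus E^h_x$. Then $Y(x)\in\mathfrak{sp}(2d)$, $Y(x)^2=0$, and
\[
A_{C_1}(x)\exp(Y(x))L'_x=L'_{\sigma x}.
\]
Apply Lemma \ref{lem:open} to $C_1$ and $Y$. We get a central modification $C_2$ with $\|C_2-C_1\|=O(N^{-1/2})$. It has an invariant Lagrangian subbundle $L''\subset E^c$ which equals $L'$ over $X$. By \eqref{eq:almost}, $L''$ is within $O(N^{-1/2})$ of $L'$ everywhere. Fix $N$ so large that $\ell(L'')=\ell(L')=\ell(L)$ and $\|C_2-C_1\|<\eps$. Then \eqref{eq:growth} holds for $C_2$.

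\medskip
Step 4. \emph{We make it expanding.}

Let $\Pi_\theta$ be the Euclidean orthogonal projection onto $\cL_\theta=E^u_\theta\oplus L''_\theta$. The matrix $2\Pi-I$ is symmetric and anticommutes with $J$. So the formula
\[
JC_3=JC_2+2\eta(2\Pi-I)
\]
defines a system $C_3$, and $C_3\in\mathcal U$. The bundle $\cL$ is invariant under $C_3$, and the solutions in it are those of $C_2$ multiplied by $e^{2\eta t}$. By \eqref{eq:growth}, $\cL$ is uniformly expanded. The quotient $\R^{2d}/\cL$ is dual to $\cL$ through $\Omega$, so it is uniformly contracted.

The graph transform on continuous complements of $\cL$ is therefore a contraction for large negative times. Its fixed point is an invariant, uniformly contracted complement. Thus $C_3$ is hyperbolic, and $\mI(C_3)=\ell(L)$ by Lemma \ref{lem:label}.
\end{proof}

It remains to find Lagrangian subbundles. Let $x_1,\dots,x_m$ be the standard generators of the exterior algebra $H^*(\T^m;\Z)$. For $e\in H^2(\T^m;\Z)$ let $P_e$ be the oriented real plane bundle with Euler class $e$, so that $c_2(P_e\otimes\C)=-e^2$. For any real bundle $W$ over a torus we have $c_1(W\otimes\C)=0$, because this class is $2$-torsion. Recall also that a complex bundle with $c_1=0$ is trivial if its rank is one or the base has dimension at most three. If its rank is at least two and the base has dimension four, it is determined by its rank and $c_2$.

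\begin{lem}\label{lem:labels}
If \textup{(D)} holds, every element of $\cM$ is the label of a Lagrangian subbundle of $E^c$. If \textup{(C)} holds, these labels are dense in $\R$.
\end{lem}
\begin{proof}
We have $E^h\cong E^u\otimes\C$, and $E^c\oplus E^h$ is trivial. So $c_1(E^c)=0$. Hence $E^c$ is trivial if $r=1$, if $r=d$, or if $m\le3$. Under (D) the only other case is $m=4$, $d=3$, $r=2$. Then $E^h$ is a trivial line bundle, so $c_2(E^c)=0$ and $E^c$ is again trivial.

Take a unitary frame $e_1,\dots,e_r$ of $E^c$. For $n\in\Z^m$ let $L_n$ be the real span of $e^{i\pi\ip n\theta}e_1,e_2,\dots,e_r$, which is well defined on $\T^m$. By Lemma \ref{lem:winding}(a), $\ell(L_n)=\ell(L_0)+\ip n\omega$. This proves the first statement.

For the second we may now assume $m=4$ and $r\ge2$. Modulo $2$ we have $c_2(E^u\otimes\C)=w_2(E^u)^2=0$, since squares of classes of positive degree vanish in $H^*(\T^m;\Z/2)$. Hence $c_2(E^c)=2a\,x_1x_2x_3x_4$ for an integer $a$. With $e=x_1x_2-a\,x_3x_4$ we get
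\[
E^c\cong(P_e\oplus\R^{r-2})\otimes\C .
\]
So $E^c$ has a Lagrangian subbundle $L$. The subbundles $e^{i\pi\ip n\theta}L$ have the labels $\ell(L)+r\ip n\omega$, and these are dense.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:ham}, sufficiency of (C) and (D).}
\begin{proof}
Assume (C), and suppose that a non-empty open set $\mathcal U$ contains no hyperbolic system. All its elements are free. By Proposition \ref{prop:split} it contains a free split system $B$, and $E^c\ne0$ because $B$ is not hyperbolic. Let $\eps$ be given by Proposition \ref{prop:gap}. The interval $(M(B,-\eps),M(B,\eps))$ is not empty by Lemma \ref{lem:strict}, so it contains a label by Lemma \ref{lem:labels}. Then $\mathcal U$ contains a hyperbolic system, a contradiction.

Assume (D), and suppose that some free system has mean index $\ell\in\cM$. By Proposition \ref{prop:split} there is a free split system $B$ with $\mI(B)=\ell$. By Lemma \ref{lem:labels}, $\ell=\ell(L)$ for some $L$. By Lemma \ref{lem:strict} and Proposition \ref{prop:gap}, every neighbourhood of $B$ contains a hyperbolic system with mean index $\ell$. So $B$ is not free, a contradiction.
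\end{proof}

\section{The relation with the spectrum}

We first realize perturbations of the cocycle by perturbations of the potential. Call a continuous path $Q:[0,T]\to\Sym(d,\R)$ \emph{controllable} if no non-zero skew-symmetric matrix commutes with all the matrices $Q(t)$. Let $\Phi(Q)\in\Sp(2d)$ be the transfer matrix of $\ddot u=Q(t)u$ over $[0,T]$, in the variable $(\dot u,u)$.

\begin{lem}\label{lem:control}
If $Q$ is controllable, then the differential at $W=0$ of the map $W\mapsto\Phi(Q+W)$, defined on $C_c^0((0,T),\Sym(d,\R))$, is surjective.
\end{lem}
\begin{proof}
Let $\gamma(t)$ be the fundamental solution. The differential is
\[
W\longmapsto\gamma(T)J\int_0^T\gamma(t)^{\top}\,\mathrm{diag}(0,-W(t))\,\gamma(t)\,dt .
\]
Suppose that a symmetric matrix $Z_0$ is orthogonal to all these integrals with respect to the trace form. Write
\[
\gamma(t)Z_0\gamma(t)^{\top}=\begin{bmatrix}c&b\\ b^{\top}&a\end{bmatrix}.
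\]
Then $a\equiv0$, and the differential equation gives
\[
\dot a=b+b^{\top},\qquad\dot b=Qa+c,\qquad\dot c=Qb^{\top}+bQ .
\]
So $b$ is skew-symmetric, and $\dot b=c$ is both symmetric and skew-symmetric. Hence $c=0$, $b$ is constant, and $bQ(t)=Q(t)b$. It follows that $b=0$ and $Z_0=0$.
\end{proof}

Call $V\in\cV$ controllable if the path $V(x+t\omega)$, $0\le t\le\tau$, is controllable for every $x\in X$. These potentials are dense. To see this, first reparametrize $t$ slightly, so that $V(x+t\omega)$ does not depend on $t$ in a short subinterval of $(0,\tau)$. Then add $\psi(t)\,\mathrm{diag}(1,\dots,d)$, where $\psi\not\equiv0$ is small and supported in the interior of this subinterval. A matrix that commutes with the new path commutes with $\mathrm{diag}(1,\dots,d)$. It is therefore diagonal, and it is zero if it is skew-symmetric.

\begin{lem}\label{lem:transfer}
Let $V$ be controllable, and let $B_n$ be hyperbolic systems converging to $B_{V,\lambda}$. Then there are potentials $V_n\to V$ such that $\lambda\notin\Sigma(V_n)$ and $\mI(V_n,\lambda)=\mI(B_n)$ for large $n$.
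\end{lem}
\begin{proof}
Put $Q_x(t)=V(x+t\omega)-\lambda I$, $0\le t\le\tau$. By Lemma \ref{lem:control} and the compactness of $X$, there is a finite-dimensional subspace of $C^0_c((0,\tau),\Sym(d,\R))$ on which $W\mapsto\Phi(Q_x+W)$ is a submersion at $0$ for every $x\in X$. Choose right inverses of the differentials, continuously in $x$. For large $n$, the inverse function theorem with parameters gives $W_{n,x}$, continuous in $x$ and tending to zero uniformly, with $\Phi(Q_x+W_{n,x})=A_{B_n}(x)$. Put
\[
V_n(x+t\omega)=V(x+t\omega)+W_{n,x}(t).
\]
The systems $B_{V_n,\lambda}$ and $B_n$ have the same cocycle over $X$. So both are hyperbolic, and their unstable bundles agree over $X$. The Maslov classes of these bundles can differ only in the first coordinate. Hence $\mI(V_n,\lambda)-\mI(B_n)\in\omega_1\Z$. This difference tends to zero by Lemma \ref{lem:HW}, so it vanishes for large $n$.
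\end{proof}

\medskip
\noindent{\bf Proof of the first statements of Theorems \ref{thm:cantor} and \ref{thm:dry}.}
\begin{proof}
Assume (C). For each $\lambda\in\Q$ the set $\{V\mid\lambda\notin\Sigma(V)\}$ is open. By Theorem \ref{thm:ham}(i) and Lemma \ref{lem:transfer}, its closure contains every controllable potential, so it is dense. For $V$ in the intersection of these sets, $\Sigma(V)$ is nowhere dense. It has no isolated point: the continuous function $\mI(V,\cdot)$ would be constant near such a point, contrary to Theorem \ref{thm:JN}.

Assume (D), and let $\ell\in\cM$ be positive. By Lemma \ref{lem:label}, the potentials that have a gap with label $\ell$ form an open set. Let $V$ be controllable. Comparison with constant scalar potentials gives
\[
\frac d\pi\sqrt{(\lambda-\|V\|)_+}\le\mI(V,\lambda)\le\frac d\pi\sqrt{(\lambda+\|V\|)_+}\,,
\]
so $\mI(V,\lambda)=\ell$ for some $\lambda$. By Theorem \ref{thm:ham}(ii) and Lemma \ref{lem:transfer}, $V$ is a limit of potentials that have a gap with label $\ell$. So this open set is dense, and we intersect over the countably many $\ell$.
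\end{proof}

We turn to the examples. The next lemma shows that the center bundle of a Schr\"odinger system can be prescribed.

\begin{lem}\label{lem:realize}
Let $F\ne0$ be a Hermitian bundle and $W$ a real bundle over $\T^m$ such that $F\oplus(W\otimes\C)$ is trivial of rank $d$. Then there are $V\in\cV$ and an open neighbourhood $\mathcal N\subset\cB$ of $B_{V,0}$ with the following properties. The system $B_{V,0}$ is not hyperbolic. The unstable bundle of any hyperbolic system in $\mathcal N$ is isomorphic to $W\oplus L$, for some real bundle $L$ with $L\otimes\C\cong F$.
\end{lem}
\begin{proof}
Choose smooth structures, a metric on $W$, metric connections on $F$ and $W$, and a unitary trivialization of $F\oplus(W\otimes\C)$. Take parallel transport along the flow, and multiply it by $e^t$ on $W$ and by $e^{-t}$ on $iW$. This is the fundamental solution of a split system $B$ with $E^u=W$ and $E^c=F$. The flow on $E^c$ is isometric.

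The constant path $Q_0=-4\pi^2\mathrm{diag}(1,4,\dots,d^2)$ on $[0,1]$ is controllable, and $\Phi(Q_0)=I$. By Lemma \ref{lem:control}, every symplectic matrix near $I$ is the transfer matrix of a path which depends continuously on the matrix and equals $Q_0$ near both ends. For large $n$, $A_B(x)$ is the product of the $n$ matrices $\gamma_B^{\tau/n}(x+j\tau\omega/n)$, all of which are near $I$. By concatenation we get paths $Q_x$ on $[0,n]$, continuous in $x$ and equal to $Q_0$ near both ends, with $\Phi(Q_x)=A_B(x)$. With $c=n/\tau$, put
\[
V(x+t\omega)=c^2Q_x(ct),\qquad x\in X,\ 0\le t\le\tau .
\]
Then $V\in\cV$. The cocycle of $B_{V,0}$ is $RA_BR^{-1}$, where $R=\mathrm{diag}(c^{1/2}I,c^{-1/2}I)$. The map $x+t\omega\mapsto\gamma^t_{B_{V,0}}(x)R\,\gamma_B^t(x)^{-1}$ is a continuous symplectic conjugacy over $\T^m$. Thus $B_{V,0}$ is split with $E^u\cong W$ and $E^c\cong F$. It has non-zero bounded solutions, so it is not hyperbolic.

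The splitting is dominated, so it persists and varies continuously under perturbation. For a system in a small neighbourhood $\mathcal N$ we get an invariant splitting $\tilde E^u\oplus\tilde E^c\oplus\tilde E^s$. Here $\tilde E^u\cong W$ is expanded, $\tilde E^s$ is contracted, and $\tilde E^c\cong F$ as a symplectic bundle.

Suppose that such a system is hyperbolic. Its unstable bundle consists of the vectors that tend to zero in backward time. It is therefore the direct sum of its intersections with the three bundles, that is, it equals $\tilde E^u\oplus L$ with $L\subset\tilde E^c$. Since the unstable bundle is Lagrangian, $L$ is a Lagrangian subbundle of $\tilde E^c$. Hence $L\otimes\C\cong F$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $L$ be a real plane bundle over $\T^m$. If $L$ is not orientable, or if $c_2(L\otimes\C)=0$, then $L\otimes\C$ is trivial.
\end{lem}
\begin{proof}
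Over $\T^2$ every complexified real bundle has $c_1=0$ and is trivial. So it is enough to show that $L$ is pulled back from $\T^2$.

Let $L=P_e$ with $e^2=0$. In a suitable basis of $H^1(\T^m;\Z)$ we have $e=\sum a_jx_{2j-1}x_{2j}$. The condition $e^2=0$ means that at most one $a_j$ is non-zero. So $e$, and with it $L$, comes from $\T^2$.

If $L$ is not orientable, choose coordinates in which $w_1(L)=x_1$ modulo $2$, and let $\Z^w$ be the corresponding local system. Plane bundles with this orientation system are classified by their Euler class in $H^2(\T^m;\Z^w)$. The cohomology of the first circle with coefficients in $\Z^w$ is $\Z/2$ in degree one and zero otherwise. By the K\"unneth formula, every class in $H^2(\T^m;\Z^w)$ is the product of the generator of this $\Z/2$ with some $y\in H^1(\T^{m-1};\Z)$. Representing $y$ by a map to the circle, we see that $L$ is pulled back under $(\theta_1,y):\T^m\to\T^2$.
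\end{proof}

\begin{ex}\label{ex:five}
Let $m\ge5$ and $d\ge3$. Let $p:\T^m\to S^5\subset\C^3$ be the projection onto $\T^5$ followed by a map of degree one. Let $F_\theta$ be the Hermitian orthogonal complement of $p(\theta)$ in $\C^3$. Then $F\oplus\C$ is trivial. So $c_2(F)=0$, and Lemma \ref{lem:realize} applies with $W$ trivial of rank $d-2$.

The bundle $F$ is not trivial. Otherwise $p$ would lift through the fibration $\SU(3)\to S^5$. In $H^*(\SU(3);\Z/2)$, the pull-back of the generator of $H^5(S^5;\Z/2)$ is $\mathrm{Sq}^2$ of the class of degree three. On a torus $\mathrm{Sq}^2$ vanishes, by the Cartan formula. So $p^*$ would be zero on $H^5(S^5;\Z/2)$, which is false.

By Lemma \ref{lem:plane}, $F$ is not the complexification of any real bundle. Hence \emph{$\mathcal N$ contains no hyperbolic system}.
\end{ex}

\begin{ex}\label{ex:four}
Let $m=4$ and $d\ge4$. Put $e_\pm=x_1x_2\pm x_3x_4$, and take
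\[
F=P_{e_-}\otimes\C,\qquad W=P_{e_+}\oplus\R^{d-4}.
\]
Since $e_+^2+e_-^2=0$, the bundle $F\oplus(W\otimes\C)$ is trivial, and Lemma \ref{lem:realize} applies. Since $c_2(F)\ne0$, Lemma \ref{lem:plane} shows that every $L$ with $L\otimes\C\cong F$ is orientable. So the unstable bundle of a hyperbolic system in $\mathcal N$ is orientable, and its Maslov class is even. Hence \emph{every hyperbolic system in $\mathcal N$ has mean index in $2\cM$}.
\end{ex}

\medskip
\noindent{\bf Proof of the remaining statements of Theorems \ref{thm:ham}, \ref{thm:cantor} and \ref{thm:dry}.}
\begin{proof}
Condition (C) fails exactly in the range of Example \ref{ex:five}. Condition (D) fails exactly in the ranges of the two examples. Take $V$ and $\mathcal N$ from the relevant example. Choose $\kappa>0$ such that $B_{V',\lambda}\in\mathcal N$ whenever $\|V'-V\|<\kappa$ and $|\lambda|\le\kappa$.

If (C) fails, then $\mathcal N$ contains no hyperbolic system. So these systems are not dense, and $[-\kappa,\kappa]\subset\Sigma(V')$ whenever $\|V'-V\|<\kappa$.

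Now let (D) fail. Since $B_{V,0}$ is not hyperbolic, Theorem \ref{thm:JN} gives $0\le\mI(V,-\kappa)<\mI(V,\kappa)$. The set $\cM\setminus2\cM$ is dense by (A), so it contains a number $\ell$ strictly between these two values. No hyperbolic system in $\mathcal N$ has mean index $\ell$. On the other hand $\mI(V,\lambda)=\ell$ for some $|\lambda|<\kappa$. Thus the approximation property in Theorem \ref{thm:ham}(ii) fails for $B_{V,\lambda}$.

For all $V'$ close to $V$ we still have $\mI(V',-\kappa)<\ell<\mI(V',\kappa)$. A gap of $\Sigma(V')$ with label $\ell$ would lie in $(-\kappa,\kappa)$. It would give a hyperbolic system in $\mathcal N$ with mean index $\ell$, so there is no such gap.
\end{proof}

\medskip
\noindent{\bf Proof of Corollary \ref{cor:cocycle}.}
\begin{proof}
For the translation by $\alpha$ take $m=n+1$ and $\omega=(1,\alpha)$. Every cocycle $A_B$ is homotopic to a constant. Conversely, a cocycle homotopic to a constant is a finite product of exponentials of continuous maps $X\to\mathfrak{sp}(2d)$. By repeated use of Lemma \ref{lem:open}, starting from $B=0$, it has the form $A_B$. The map $B\mapsto A_B$ is continuous and open, so the corollary follows from Theorem \ref{thm:ham}(i).
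\end{proof}

\section{Appendix}

We identify $\R^{2d}$ with $\C^d$ so that $J$ is multiplication by $i$. Every Lagrangian plane has the form $v\R^d$ with $v\in\mathrm U(d)$, and we put $\Delta(v\R^d)=(\det_\C v)^2$. The degree of $\Delta$ along a loop is the Maslov index of the loop \cite{Arn67}.

For a path $\gamma$ in $\Sp(2d)$ starting at $I$, let $i_\zeta(\gamma)$, $|\zeta|=1$, be its Maslov-type indices, and put
\[
\hat i(\gamma)=\frac1{2\pi}\int_0^{2\pi}i_{e^{i\phi}}(\gamma)\,d\phi .
\]
This defines a continuous function on the universal covering group of $\Sp(2d)$. There is a constant $D$, depending only on $d$, for which the following standard facts hold; see \cite{Lon02,BG92,HW20}.
\begin{itemize}
\item[{\bf(M1)}] For $\gamma,\gamma'$ in the universal cover, $|\hat i(\gamma'\gamma)-\hat i(\gamma')-\hat i(\gamma)|\le D$ and $|\hat i(\gamma)-i_1(\gamma)|\le D$.
\item[{\bf(M2)}] The function $\hat i$ is invariant under conjugation. For a path in $\mathrm U(d)$, the number $\pi\hat i(\gamma)$ is the change of $\arg\det_\C\gamma(t)$.
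\item[{\bf(M3)}] For every Lagrangian plane $P$, the change of $\frac1{2\pi}\arg\Delta(\gamma(t)P)$ along the path differs from $\hat i(\gamma)$ by at most $D$.
\item[{\bf(M4)}] If $\gamma,\gamma'$ are the fundamental solutions on $[0,T]$ for coefficients $B(t)\le B'(t)$, then $\hat i(\gamma)\le\hat i(\gamma')$.
\end{itemize}

The last lemma is a fibrewise case of the theorem of Calder and Siegel \cite{CS80} on the width of homotopies; compare \cite{Boc15}. We give a proof because we need the constant to be independent of the bundle.

\begin{lem}\label{lem:short}
For all $r,m\ge1$ there is a constant $b$ with the following property. Let $E$ be a Hermitian bundle of rank $r$ over a finite simplicial complex $K$ of dimension at most $m$. Let $u$ be a continuous section of $\SU(E)$ which is homotopic to the identity section. Then there is a homotopy $u_\rho$ from the identity to $u$, through sections of $\SU(E)$, with
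\[
\|u_\rho(x)-u_{\rho'}(x)\|\le b|\rho-\rho'|^{1/2}\qquad\text{for all }x\in K,\ \rho,\rho'\in[0,1].
\]
\end{lem}
\begin{proof}
We may assume $r\ge2$. Give $\SU(r)$ the bi-invariant metric induced by the Hilbert--Schmidt norm. Let $\mathcal P_v$ be the space of $H^1$ paths $c:[0,1]\to\SU(r)$ from $I$ to $v$, and put $\mathcal E(c)=\|\dot c\|_{L^2}$. The Ricci curvature is positive, so there is $b_0$ such that every geodesic of length at least $b_0$ has Morse index greater than $m$.

Call $v$ regular if it is not conjugate to $I$ along any geodesic. Regular points are dense. For such $v$, $\mathcal E^2$ is a Morse function on $\mathcal P_v$ satisfying the Palais--Smale condition. If $a\ge b_0$ and $a^2$ is a regular value, then up to homotopy $\mathcal P_v$ is obtained from $\{\mathcal E\le a\}$ by attaching cells of dimension greater than $m$ \cite{Mil63,Pal63}. This has the following consequence for every $a\ge b_0$ and $j\le m$:
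\begin{itemize}
\item[$(*)$] a map from a $j$-disc to $\mathcal P_v$ with $\mathcal E\le a$ on the boundary can be deformed, relative to the boundary, to a map with $\mathcal E\le a+1$ everywhere.
\end{itemize}

Subdivide $K$ so finely that over each simplex $E$ has a unitary trivialization in which $u(x)=v\exp Y(x)$, where $v$ is regular and $Y$ is a continuous map to $\mathfrak{su}(r)$ with $\|Y\|\le1$. The map $c(\rho)\mapsto c(\rho)\exp(-\rho Y(x))$ identifies the paths from $I$ to $u(x)$ with $\mathcal P_v$, and changes $\mathcal E$ by at most $1$. In particular these path spaces form a locally trivial bundle over $K$. The given homotopy, after approximation by broken geodesics, is a section of this bundle.

We improve this section by induction over the skeleta. Suppose that $\mathcal E\le b_0+3j$ over the $(j-1)$-skeleton; for $j=0$ this is an empty condition. By $(*)$ we can deform the section over each $j$-simplex, relative to its boundary, so that $\mathcal E\le b_0+3(j+1)$ there. The deformation extends to $K$ by the homotopy extension property for sections. In the end $\mathcal E\le b:=b_0+3(m+1)$ over all of $K$, and the Cauchy--Schwarz inequality gives the estimate.
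\end{proof}

\end{document}
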